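# On the growth of the slope decomposition of $p$-adic differential equations

Claude

*Autonomous unpublished manuscript*

## Table of contents

1. Introduction
2. Adapted norms on differential modules over $E_\rho$
3. Explicit bounds at a generic point
4. The decomposition theorem with growth conditions
5. The tame part and the index theorem
6. The quotient topology in slope zero

## 1. Introduction

This article takes up the theorem of Christol and Mebkhout on decomposition by $p$-adic slopes [C-M₃, 6.1-14] and determines how large that decomposition can become at the boundary.

Let $K$ be a complete extension of $\mathbb Q_p$, and $\mathcal R$ the ring of Laurent series over $K$ converging on some annulus $1-\varepsilon<|x|<1$. Let $\mathcal M$ be a differential module of rank $m$ over $\mathcal R$, solvable at $1$, with slopes $\gamma_1\ge\dots\ge\gamma_m\ge0$. For $K$ locally compact, their theorem presents $\mathcal M$ as an extension of its tame part $\mathcal M^{\le0}$ by its part $\mathcal M_{>0}$ of positive slopes. It is now known that, for every $K$, $\mathcal M$ is a direct sum of modules with one slope each ([C-M₄], [Ke, 12.6.4]). Similar decompositions exist for certain non-solvable modules ([K-X], [P-P]).

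These are existence theorems over $\mathcal R$, whose elements can grow arbitrarily fast. Robba had hoped for a decomposition by analytic elements, but unbounded functions occur even for polynomial equations [C-M₃, 6.1-16]. We obtain the optimal bound. Put $\omega=p^{-1/(p-1)}$ and
$$\delta(R)=\inf_{q=1,p,p^2,\dots}\frac{\omega}{qR^q}\qquad(0<R\le1).$$

**Theorem 4.1-1.** *Let $G$ be the matrix of $x\frac d{dx}$ in any basis of $\mathcal M$. If $\gamma_k>\gamma_{k+1}$, the matrix $\Pi_k$ of the projector separating the first $k$ slopes from the others satisfies, for $\rho$ close to $1$,*
$$|\Pi_k|_\rho\le\frac{\max(1,|G|_\rho)^{m-1}}{\delta(\rho^{\gamma_1})\cdots\delta(\rho^{\gamma_k})\,\delta(\rho^{\gamma_k})^{m-k-1}}\le\left(\frac{\max(1,|G|_\rho)}{\gamma_k\log(1/\rho)}\right)^{m-1}.$$

No Frobenius structure is assumed, and nothing is assumed about $K$ or the exponents. For every $p$ and every $m\ge2$, there is an equation with polynomial coefficients for which the first inequality is an equality for all $\rho\in[\omega,1[$ (Example 4.1-3).

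In particular, the decomposition theorem holds over the subring of *tempered* functions, those of logarithmic growth. If $G$ is bounded, the projectors have growth of order at most $m-1$. In that case there is a finer statement.

**Theorem 4.2-2.** *Suppose that $G$ is bounded and that the solutions at the generic point of radius $1$ have growth of order at most $\lambda$. Then the $\Pi_k$ have order at most $\lambda$. So do the projectors of any decomposition $\mathcal M'\oplus\mathcal M''$ for which all slopes of $\operatorname{Hom}(\mathcal M'',\mathcal M')$ are positive.*

Thus the decomposition is bounded whenever the generic solutions are bounded. Positivity of the slopes matters: inside the tame part, projectors need not be tempered, even for non-Liouville exponents (Example 5.1-2).

Given a Frobenius structure with bounded matrix, growth is controlled by the Frobenius slopes (Chiarellotto–Tsuzuki [C-T], Ohkubo [O]), and the unit-root case falls under Tsuzuki's finite monodromy theorem [Ts]. Without Frobenius, the classical bounds concern solutions in ordinary or regular singular discs ([D], [D-R], [A-D-S], [C-D]). The closest precedent for our method is the estimate in [C-M₃, §5.1] of the change of basis to a Frobenius antecedent, which loses a constant at each step. We instead change the norm, without loss, by adapting the saturation argument of Gérard and Levelt [G-L]. The function $\delta$ also appears in Azzouz's description of the spectrum of a connection [Az].

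In §2 we construct norms adapted to the radius of convergence. In §3 we use them to bound the inverse of the connection and the projectors at a generic point. The two theorems above are proved in §4. In §5 we extend Dwork's growth theorem to the tame part of an arbitrary singularity, under a Diophantine condition, and deduce an index theorem for tempered series. In §6 we prove Conjecture 6.1-5 of [C-M₃], the case left open in the topological description of the slopes.

## Notations

We normalize $|p|=1/p$, and $q$ always denotes one of $1,p,p^2,\dots$. We write $|\cdot|_\rho$ for the Gauss norm, $E_\rho$ for the completion of $K(x)$ for this norm, $\mathcal M_\rho$ for the module over $E_\rho$ deduced from $\mathcal M$, and $\mathcal A(I)$ for the functions analytic on $|x|\in I$. Matrices carry the sup norm.

A function $f=\sum a_nx^n\in\mathcal R$ has *order* $\le\lambda$, for $\lambda\ge0$, if $|f|_\rho=O(\log(1/\rho)^{-\lambda})$ as $\rho\to1$. Equivalently, $|a_n|=O(n^\lambda)$ as $n\to+\infty$. The functions of finite order form the ring $\mathcal R^{\rm temp}$; the word "tempered" follows [B-C-V].

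Put $\partial=x\frac d{dx}$ and $D_k=\binom\partial k=\frac{x^k}{k!}\frac{d^k}{dx^k}$. Then $|D_kf|_\rho\le|f|_\rho$ and $D_k(fv)=\sum_iD_i(f)D_{k-i}(v)$. An integer-valued polynomial of degree $\le n$ is a $\mathbb Z$-linear combination of the $\binom Tk$ with $k\le n$.

Radii and matrix norms are unchanged by extending $K$. In proving estimates we may therefore assume $|K^\times|=\mathbb R_{>0}$.

## 2. Adapted norms on differential modules over $E_\rho$

2.1. *Radius and defect.* In §§2–3, $F=E_\rho$ and $V$ is a differential module of dimension $m$ over $F$. Norms are ultrametric $F$-vector space norms. We also write $|\cdot|$ for operator norms, and $|\cdot|_{\rm sp}$ for spectral norms. We use the following standard facts [Ke, §§1.3, 6.2, 9.4, 10.6].

- The limit $R(V)=\lim|D_k|^{-1/k}\in\,]0,1]$ exists. It is the generic radius of convergence divided by $\rho$.
- The *radii* of $V$ are the $R(W)$ for its Jordan–Hölder factors $W$, each counted $\dim W$ times. The smallest is $R(V)$. We call $V$ *pure* if they are all equal. If $V$ is pure and $R(Q)>R(V)$, then $\operatorname{Hom}(Q,V)$ is pure of radius $R(V)$.
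- For each $t>1$ there is a basis with $\max|f_ie_i|\le t\,|\sum f_ie_i|$. Consequently the operator norm on $\operatorname{Hom}(Q,V/V')$ is the quotient of the one on $\operatorname{Hom}(Q,V)$.

The *defects* of $V$ are the images of its radii under $\delta$, and $\delta(V)$ is the largest defect. The function $\delta$ is a decreasing bijection from $]0,1]$ onto $[0,\infty[$. The defect of the module $\partial e=\alpha e$ is the distance from $\alpha$ to $\mathbb Z_p$ [D-G-S, IV.7.3].

In the definition of $\delta(R)$, the ratio of the term of index $pq$ to that of index $q$ is $(\omega R^{-q})^{p-1}$. For $R<1$, the infimum is therefore attained at the first $q$ with $\omega R^{-q}>1$. Let $q(\delta)$ be the least $q$ with $q\delta>1$. For $\delta=\delta(R)>0$ we obtain
$$\max(1,\omega R^{-q})=\max(1,q\delta)\qquad\text{for }q\le q(\delta).\tag{1}$$
Since $\delta(e^{-u})=\omega u\inf_q e^{qu}/(qu)$ and $e\omega>1$, we also have
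$$\delta(e^{-u})\ge u\quad(u>0),\qquad\delta(e^{-u})\le epu\quad(0<u\le1).\tag{2}$$

2.2. *Saturation of a norm.* A norm has *level* $q$ if $|D_{q'}|\le1$ for all powers $q'<q$ of $p$. Every norm has level $1$.

**Lemma 2.2-1.** *For a norm of level $q$:*

1) *$|D_k|\le1$ for $k<q$, and $|D_q|\le p$ if $q>1$;*

2) *$\max(1,|D_q|_{\rm sp})=\max(1,\omega R(V)^{-q})$;*

3) *if $\theta=D_q/c$ with $c\in K$ and $|c|=\sigma\ge1$, then for $f\in F$ and $v\in V$,*
$$|\theta(fv)-f\theta v|\le\sigma^{-1}|fv|,\qquad|\theta^n(fv)|\le|f|\max_{0\le i\le n}\sigma^{-i}|\theta^{n-i}v|.\tag{3}$$

*Proof.* 1) Write $k=\sum a_ip^i$ in base $p$. The product $\prod\binom T{p^i}^{a_i}$ is integer-valued of degree $k$, and its coefficient on $\binom Tk$ is a $p$-adic unit. The coefficient of $\binom T{q/p}^p$ on $\binom Tq$ has valuation $1$. Both assertions follow by induction on the degree.

2) By 1), $\binom{\partial-iq}q-D_q$ has norm at most $1$. Hence
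$$B_n=\prod_{0\le i<n}\binom{\partial-iq}q=\frac{(nq)!}{(q!)^n}D_{nq}$$
is a monic polynomial of degree $n$ in $D_q$, whose coefficients are commuting operators of norm at most $1$. Therefore $\max_{j\le n}|B_j|=\max_{j\le n}|D_q^j|$. Since $|(nq)!/(q!)^n|=|n!|$, we have $|B_n|^{1/n}\to\omega R(V)^{-q}$. Now take $n$-th roots.

3) The valuation ring $\mathcal O_F$ and the $D_k$ with $k<q$ generate a ring of operators of norm at most $1$. By the Leibniz formula it is stable under $\operatorname{ad}D_q$. So $|(\operatorname{ad}\theta)^if|\le\sigma^{-i}|f|$, and it remains to write $\theta^nf=\sum_i\binom ni((\operatorname{ad}\theta)^if)\,\theta^{n-i}$. ∎

**Lemma 2.2-2.** *Given a norm of level $q$ and $\sigma\ge\max(1,|D_q|_{\rm sp})$, the formula*
$$\|v\|=\max_{0\le j<m}\sigma^{-j}|D_q^jv|$$
*defines a norm with $\|D_q\|\le\sigma$, and with $\|P(\partial)\|\le|P(\partial)|$ for all $P\in K[T]$.*

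*Proof.* Take $\theta$ as above and put $|v|_j=\sup_{i<j}|\theta^iv|$, with $|v|_0=0$. By (3), $|fv|_j\le|f||v|_j$, so these are norms for $j\ge1$. The last assertion holds because $P(\partial)$ commutes with $\theta$.

It remains to show $|\theta^mv|\le|v|_m$. By continuity in $\sigma$ we may assume $\sigma>|D_q|_{\rm sp}$. Then $\theta^iv\to0$, so $|\cdot|_\infty$ is a norm and its defining supremum is attained. The space $\bar V=\{|v|_\infty\le1\}/\{|v|_\infty<1\}$ has dimension at most $m$ over the residue field of $F$, and $\theta$ acts on it additively. The conditions $|v|_j<1$ define decreasing subspaces $U_j$ of $\bar V$ with
$$U_0=\bar V,\qquad U_{j+1}=U_1\cap\theta^{-1}(U_j),\qquad\bigcap U_j=0.$$
If two consecutive terms are equal, the sequence is constant from there on. Hence $U_m=0$, which means $|\cdot|_m=|\cdot|_\infty$. ∎

2.3. *Adapted norms.*

*Definition 2.3-1.* Let $\Lambda>0$ and $q=q(\Lambda)$. A norm is *$\Lambda$-adapted* if it has level $q$ and $|D_q|\le q\Lambda$.

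**Lemma 2.3-2.**

1) *The sup norm of a basis in which $\partial$ has matrix $G$ is $\max(1,|G|)$-adapted.*

2) *A $\Lambda$-adapted norm is $\Lambda'$-adapted for all $\Lambda'\ge\Lambda$, and its existence implies $\delta(V)\le\Lambda$.*

3) *$\Lambda$-adapted norms induce $\Lambda$-adapted norms on submodules, on quotients and on $\operatorname{Hom}(Q,V)$.*

*Proof.* For $\Lambda\ge1$ the definition amounts to $|\partial|\le\Lambda$, using 2.2-1, 1) when $\Lambda=1$. This gives 1). Monotonicity in $\Lambda$ is clear, and 2.2-1, 2) gives $q\,\delta(V)\le\omega R(V)^{-q}\le q\Lambda$.

Submodules and quotients are immediate. For $X\in\operatorname{Hom}(Q,V)$, Vandermonde's identity gives
$$D_k(X)=\sum_{i+j=k}D_i\circ X\circ\binom{-\partial}j,\tag{4}$$
where $\binom{-\partial}j$ is an integral combination of $D_0,\dots,D_j$. For $k<q$ all the factors other than $X$ have norm at most $1$. For $k=q$, at most one of them in each term exceeds $1$, and it is at most $q\Lambda$. ∎

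**Theorem 2.3-3.** *Let $\delta>0$ with $\delta\ge\delta(V)$. For every norm on $V$ there is a $\delta$-adapted norm with*
$$|v|\le\|v\|\le C^{m-1}|v|,\qquad C\le\prod_{q\le q(\delta)}\max(1,|D_q|).$$
*If the given norm is $\Lambda$-adapted with $\Lambda\ge\delta$, then also $C\le\Lambda/\delta$.*

*Proof.* Apply Lemma 2.2-2 successively for $q=1,p,\dots,q(\delta)$, with $\sigma_q=\max(1,q\delta)$. We have $\sigma_q=1$ except at the last step, and bounds already obtained persist. So the current norm has level $q$ at step $q$. The condition on $\sigma_q$ follows from 2.2-1, 2) and (1). The final norm is $\delta$-adapted.

Let $b_q\le|D_q|$ be the norm of $D_q$ just before step $q$. We can take $C=\prod\max(1,b_q/\sigma_q)$, which gives the first bound.

For the second, put $q_0=q(\Lambda)$. Then $b_q$ is bounded by $1$, $q_0\Lambda$ or $p$, according as $q<q_0$, $q=q_0$ or $q>q_0$. Each of these bounds is at least $\sigma_q$. Their product is $q(\delta)\Lambda$, while $\prod\sigma_q=q(\delta)\delta$. ∎

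We recover a form of the Dwork–Robba bound [D-R].

**Corollary 2.3-4.** *If the norm is $\Lambda$-adapted, $k\ge1$ and $\delta(V)\le1/k$, then $|D_k|\le\max(1,k\Lambda)^{m-1}$.*

*Proof.* Take $\delta=\min(\Lambda,1/k)$. Then $k<q(\delta)$, so $\|D_k\|\le1$. ∎

## 3. Explicit bounds at a generic point

3.1. *The pure case.*

**Proposition 3.1-1.** *If $V$ is pure of defect $\delta>0$ and its norm is $\delta$-adapted, then $\partial$ is bijective and $|\partial v|\ge\delta|v|$.*

*Proof.* Put $q=q(\delta)$, $\sigma=q\delta>1$ and $\theta=D_q/c$ with $|c|=\sigma$, so that $|\theta|\le1$. We first show that $\theta$ is a bijective isometry.

Choose $\eta\in\,]1/\sigma,1[$ and a basis with $\max|f_ie_i|\le\sigma\eta\,|\sum f_ie_i|$. Let $\Theta$ be the $F$-linear map that agrees with $\theta$ on this basis. By (3), $|\theta-\Theta|\le\eta$. Hence $|\Theta|\le1$, and $|\theta^n-\Theta^n|\le\eta$ for all $n$.

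The characteristic polynomial of $\Theta$ has integral coefficients. Separating its roots of absolute value $<1$ from its unit roots gives $V=V_0\oplus V_1$. The two projectors, and the inverse of $\Theta$ on $V_1$, lie in $\mathcal O_F[\Theta]$. So the sum is orthogonal and $\Theta$ is a bijective isometry of $V_1$. Moreover $|\Theta^n|\le\eta$ on $V_0$ for some $n\ge1$. In blocks,
$$\theta^n=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad|A|,|B|,|C|\le\eta,$$
with $D$ a bijective isometry.

The map $L\mapsto D^{-1}(LA+LBL-C)$ is a contraction of the unit ball of bounded $K$-linear maps $V_0\to V_1$. The graph of its fixed point is stable under $\theta^n$, which has norm at most $\eta$ there. This graph is therefore contained in
$$W=\{v:\ |\theta^jv|=O(\mu^j)\},\qquad\mu=\eta^{1/n}.$$
Since $\mu>1/\sigma$, (3) shows that $W$ is an $F$-subspace on which $|\theta|_{\rm sp}\le\mu$. It is stable under $\partial$. If $W\ne0$, then 2.2-1, 2) gives $\omega R(W)^{-q}\le\max(1,\sigma\mu)<\sigma$, whereas purity and (1) give $\omega R(W)^{-q}=\sigma$. Thus $V_0=0$. So $\Theta$, and hence $\theta$, is a bijective isometry.

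Finally $qD_q=\binom{\partial-1}{q-1}\partial$, where the factors commute and the first has norm at most $1$. So $\partial$ is bijective and $|\partial v|\ge|qD_qv|=\delta|v|$. ∎

3.2. *The inverse of the connection.* Fix $\Lambda>0$. On a module $W$ with a $\Lambda$-adapted norm, put $N(w)=\max(|w|,|\partial w|/\Lambda)$. If $\partial$ is bijective, put $\kappa(W)=\max(1,\Lambda|\partial^{-1}|)$. This is the least constant such that $\Lambda N(w)\le\kappa(W)|\partial w|$.

**Lemma 3.2-1.** *Let $0\to W'\to W\to W''\to0$ be exact, with a $\Lambda$-adapted norm on $W$ and the induced norms on $W'$ and $W''$.*

1) *For each $t>1$, every $u\in W''$ has a lift $v$ with $N(v)\le tN(u)$.*

2) *If $\partial$ is bijective on $W'$ and $W''$, it is bijective on $W$, and $\kappa(W)\le\kappa(W')\kappa(W'')$.*

*Proof.* 1) With $q=q(\Lambda)$, put
$$P(T)=(-1)^{q-1}\binom{T-1}{q-1}=1-TS(T),\qquad S(T)=\sum_{1\le j<q}\frac{(-1)^{j-1}}j\binom{T-1}{j-1}.$$
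Then $|P(\partial)|\le1$ and $|\partial P(\partial)|=|qD_q|\le\Lambda$. Also $|S(\partial)|\le1/\Lambda$: indeed $S=0$ if $q=1$, and otherwise $|1/j|\le q/p\le1/\Lambda$.

Choose lifts $v_0$ of $u$ and $v_1$ of $\partial u$ with $|v_0|\le t|u|$ and $|v_1|\le t|\partial u|$. Then $v=P(\partial)v_0+S(\partial)v_1$ lifts $u$, and $\partial v=\partial P(\partial)v_0+(1-P(\partial))v_1$. The three bounds give $N(v)\le tN(u)$.

2) Bijectivity is clear. By 1), the image of $w\in W$ has a lift $v$ with $\Lambda N(v)\le t\kappa(W'')|\partial w|$. Then $w-v\in W'$ and $|\partial(w-v)|\le t\kappa(W'')|\partial w|$. Hence $\Lambda N(w-v)\le t\kappa(W')\kappa(W'')|\partial w|$. Let $t\to1$. ∎

The next result has the shape of Cramer's rule, with the product of the defects as determinant.

**Theorem 3.2-2.** *Let $V$ have a $\Lambda$-adapted norm and defects $\delta_1\ge\dots\ge\delta_m>0$. Then $\partial$ is bijective and*
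$$|\partial^{-1}|\le\frac{\Lambda^{m-1}}{\delta_1\cdots\delta_m}.$$
*More generally, if $\delta(Q)<\delta_m$ and $Q$ has a $\delta_m$-adapted norm, then $\partial$ is bijective on $\operatorname{Hom}(Q,V)$ and $\kappa(\operatorname{Hom}(Q,V))\le\prod_i\Lambda/\delta_i$.*

*Proof.* The first assertion is the case $Q=F$. By Lemma 3.2-1 we may assume that $V$ is irreducible, of defect $\delta$. Replace its norm by the $\delta$-adapted norm of Theorem 2.3-3. This multiplies the norm of each element of $\operatorname{Hom}(Q,V)$ by a factor between $1$ and $(\Lambda/\delta)^{m-1}$. That module is pure of defect $\delta$, and its new norm is $\delta$-adapted. By Proposition 3.1-1, $|\partial^{-1}|\le\delta^{-1}(\Lambda/\delta)^{m-1}$ for the original norm. ∎

3.3. *The norm of the projectors.*

**Theorem 3.3-1.** *Let $V=V'\oplus V''$ be a sum of nonzero differential submodules, with a $\Lambda$-adapted norm on $V$. Let $\Pi$ be either projector.*

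1) *If the defects $\varepsilon_j$ of $\operatorname{Hom}(V'',V')$ are all positive, then $|\Pi|\le\prod_j\Lambda/\varepsilon_j$.*

2) *If $V'$ has defects $\delta_1\ge\dots\ge\delta_k>\delta(V'')$, then*
$$|\Pi|\le\frac{\Lambda^{m-1}}{\delta_1\cdots\delta_k\,\delta_k^{\,m-k-1}}.$$

*Proof.* Both bounds are at least $1$, so it suffices to treat the projector onto $V''$. Let $Q$ be the module $V/V'$, equipped with a $\Lambda$-adapted norm lying between the quotient norm and $C$ times it. Let $\iota:Q\to V$ be the horizontal section with image $V''$.

The identity, viewed in $\operatorname{Hom}(Q,V/V')$, is horizontal and has norm at most $1$. By Lemma 3.2-1 it lifts to some $X\in\operatorname{Hom}(Q,V)$ with $N(X)\le t$. Now $\iota-X\in\operatorname{Hom}(Q,V')$ and $|\partial(\iota-X)|\le t\Lambda$. Therefore $|\iota|\le t\,\kappa(\operatorname{Hom}(Q,V'))$, and
$$|\Pi|\le C\,\kappa(\operatorname{Hom}(Q,V')).$$

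For 1), take $C=1$ and apply the first assertion of Theorem 3.2-2 to $\operatorname{Hom}(Q,V')$. For 2), Theorem 2.3-3 provides a $\delta_k$-adapted norm on $Q$ with $C=(\Lambda/\delta_k)^{m-k-1}$. Then apply the second assertion of Theorem 3.2-2. ∎

*Example 3.3-2.* The bound in 2) is attained for all data $\Lambda\ge\delta_1\ge\dots\ge\delta_k>\delta_{k+1}\ge\dots\ge\delta_m\ge0$ with $\Lambda\ge1$. Adjoin to $K$ independent variables $\alpha_i$ with the Gauss norm $|\alpha_i|=\delta_i$, taking $\alpha_i=0$ if $\delta_i=0$. Let $G$ be the constant bidiagonal matrix with diagonal $(\alpha_i)$ and superdiagonal entries $c$, where $|c|=\Lambda$.

Then $\Pi$ is a spectral projector of $G$. Up to sign, its corner entry is the sum of the residues of $c^{m-1}/\prod(T-\alpha_i)$ at $\alpha_{k+1},\dots,\alpha_m$, namely
$$\frac{\pm c^{m-1}}{\alpha_1\cdots\alpha_k}\sum_{n\ge0}h_{m-k-1+n}(\alpha_1^{-1},\dots,\alpha_k^{-1})\,h_n(\alpha_{k+1},\dots,\alpha_m),$$
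where the $h_n$ are the complete symmetric polynomials. The term $n=0$ strictly dominates and gives equality.

## 4. The decomposition theorem with growth conditions

4.1. *The explicit bound.* Let $\mathcal M$ be solvable. By [Ke, 12.6.4] there is a unique decomposition $\mathcal M=\bigoplus\mathcal M_\gamma$ such that, for $\rho$ near $1$, the module $(\mathcal M_\gamma)_\rho$ is pure of radius $\rho^\gamma$. Fix a basis $(e_i)$, and let $G$ be the matrix of $\partial$. If $\gamma_k>\gamma_{k+1}$, let $\Pi_k$ be the matrix of the projector onto $\bigoplus_{\gamma\ge\gamma_k}\mathcal M_\gamma$.

**Theorem 4.1-1.** *For $\rho$ close to $1$,*
$$|\Pi_k|_\rho\le\frac{\max(1,|G|_\rho)^{m-1}}{\delta(\rho^{\gamma_1})\cdots\delta(\rho^{\gamma_k})\,\delta(\rho^{\gamma_k})^{m-k-1}}\le\left(\frac{\max(1,|G|_\rho)}{\gamma_k\log(1/\rho)}\right)^{m-1}.$$

*Proof.* The sup norm of $\mathcal M_\rho$ is $\max(1,|G|_\rho)$-adapted. Apply Theorem 3.3-1, 2), and then (2). ∎

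**Corollary 4.1-2.** *If $G$ has order $\le\nu$, the $\Pi_k$ have order $\le(\nu+1)(m-1)$. Hence every solvable differential module over $\mathcal R^{\rm temp}$ decomposes by slopes over $\mathcal R^{\rm temp}$.*

*Example 4.1-3.* Let $\pi^{p-1}=-p$ and $m\ge2$. Consider the module with basis $e_0,\dots,e_{m-1}$ and
$$\partial e_0=-\frac\pi x\,e_0,\qquad\partial e_j=-e_{j-1}\quad(j\ge1).$$
The submodule $\mathcal Re_0$ has slope $1$ and the quotient is unipotent, so the slopes are $1,0,\dots,0$. For $\rho\in[\omega,1[$, Theorem 3.3-1 gives the bound $|\Pi_1|_\rho\le\delta(\rho)^{-(m-1)}$.

Let ${l\brack j}$ be the coefficient of $T^j$ in $T(T+1)\cdots(T+l-1)$, and put $y_j=\sum_l{l\brack j}(x/\pi)^l$. Then $y_0=1$. For $j\ge1$, the number ${l\brack j}$ is the sum of the products obtained from $(l-1)!$ by omitting $j-1$ factors. Its absolute value is at most $|(l-1)!|\,l^{j-1}$, so $y_j$ converges for $|x|<1$.

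The recurrence ${l+1\brack j}=l{l\brack j}+{l\brack j-1}$ gives $(\partial-\pi/x)y_j=-y_{j-1}$. Thus $e_j\mapsto y_je_0$ is a horizontal projector onto $\mathcal Re_0$, and it equals $\Pi_1$.

For $l=jq$, the product omitting $q,2q,\dots,(j-1)q$ is strictly the largest in absolute value. Its absolute value is $|q!|^jq^j=(q\,\omega^{q-1})^j$. Hence $|y_j|_\rho\ge(q\rho^q/\omega)^j$ for every $q$. Taking $j=m-1$ gives
$$|\Pi_1|_\rho=\delta(\rho)^{-(m-1)}\qquad\text{for all }\rho\in[\omega,1[.$$

In the dual module, the part of positive slope is spanned by $(1,y_1,\dots,y_{m-1})$. So order $m-1$ is already needed for the exact sequence of [C-M₃, 6.1-14].

*Remark 4.1-4.* Solvability served only to provide the decomposition. Theorem 3.3-1 applies to every decomposition that separates the radii. If the radii have the form $c_i\rho^{\gamma_i}$ near $1$, such decompositions exist ([K-X], [P-P]). Each nonzero defect is then at least a positive constant times $\log(1/\rho)$, so the order bound of Corollary 4.1-2 still holds.

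4.2. *Transfer from the generic disc.* Suppose now that $\mathcal M$ is solvable and $G$ is bounded. Let $G_k$ be the matrix with columns $D_ke_i$, and put $|G_k|_1=\lim_{\rho\to1}|G_k|_\rho$. The solutions at the generic point $t$ of radius $1$ are given by $\sum G_k(t)(x/t-1)^k$.

Fix $\lambda\ge0$ such that $|G_k|_1=O(k^\lambda)$. Letting $\rho\to1$ in Corollary 2.3-4 shows that $\lambda=m-1$ is always allowed.

**Lemma 4.2-1.** *There is a constant $A$ such that, for all small $s>0$ and $\rho=e^{-s}$, the module $\mathcal M_\rho$ has an $As$-adapted norm with*
$$|v|_\rho\le\|v\|_s\le As^{-\lambda}|v|_\rho.$$

*Proof.* At a fixed radius $\rho_0$ we have $|G_k|_{\rho_0}\le(\max(1,|G|_{\rho_0})/\omega)^k$. By logarithmic convexity between $\rho_0$ and $1$, there are constants $a\ge0$ and $C$ such that
$$|G_k|_\rho\le C(k+1)^\lambda e^{aks}$$
for all $k$ and all small $s$. By the Leibniz formula, the operator $D_k$ satisfies the same bound. Hence
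$$|v|'=\sup_ke^{-(a+1)ks}|D_kv|_\rho$$
is a norm, and $|v|_\rho\le|v|'\le C's^{-\lambda}|v|_\rho$. Since $D_kD_j$ is an integral combination of the $D_i$ with $i\le j+k$, we have $|D_j|'\le e^{(a+1)js}$.

By (2), $\delta(\mathcal M_\rho)\le A_0s$ for some constant $A_0>0$. Apply the first bound of Theorem 2.3-3 to $|\cdot|'$ with $\delta=A_0s$. Since $q(\delta)\le p/\delta$, the product of the $e^{(a+1)qs}$ over $q\le q(\delta)$ is bounded independently of $s$. ∎

**Theorem 4.2-2.** *Let $\mathcal M=\mathcal M'\oplus\mathcal M''$, where all slopes of $\operatorname{Hom}(\mathcal M'',\mathcal M')$ are positive. Then the projectors are bounded for $\|\cdot\|_s$, uniformly in $s$, and their matrices have order $\le\lambda$. This applies in particular to the $\Pi_k$.*

*Proof.* Let $\beta_j>0$ be these slopes. By (2), the corresponding defects are at least $\beta_js$. Theorem 3.3-1, 1), with $\Lambda=As$, gives $\|\Pi\|_s\le\prod_jA/\beta_j$. Finally $|\Pi|_\rho\le As^{-\lambda}\|\Pi\|_s$. ∎

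Example 4.1-3, in rank $\lambda+1$, shows that this order is attained for every integer $\lambda\ge1$.

## 5. The tame part and the index theorem

5.1. *Growth of the normal form.* We keep the hypotheses of §4.2. Suppose that $\mathcal M^{\le0}$ has a basis $(\varepsilon_j)$ in which the matrix of $\partial$ is a constant Jordan matrix, with diagonal entries $\alpha_j\in\mathbb Z_p$. Such a basis exists when the exponent has non-Liouville differences ([C-M₂], [Ke, 13.6.1]). We may arrange that no two $\alpha_j$ differ by a nonzero integer. Assume that, for some $0<c\le1\le\tau$,
$$|\alpha_i-\alpha_j+n|\ge c\,|n|_\infty^{-\tau}\qquad\text{for all }i,j\text{ and all }n\in\mathbb Z\setminus\{0\},\tag{5}$$
where $|n|_\infty$ is the usual absolute value. Rational exponents allow $\tau=1$. Algebraic exponents allow some $\tau$, by Liouville's inequality.

**Theorem 5.1-1.** *In these bases, the matrices of the projection $\mathcal M\to\mathcal M^{\le0}$ and of the inclusion $\mathcal M^{\le0}\to\mathcal M$ have order $\le\tau\lambda$.*

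*Proof.* By (4), the dual module admits the same $\lambda$, so it suffices to treat the projection. Let $z=\sum y_{j,l}\,x^l\varepsilon_j$ be the projection of a basis vector. Fix $\rho_0<\rho_1<\rho_2<1$ such that everything is defined on $[\rho_0,1[$, and choose $b\ge1$ with $(\rho_0/\rho_1)^b\le\rho_1$.

Fix $i$ and a large integer $n$. Let $q$ be the least power of $p$ exceeding $((b+1)n)^\tau/c$. Let $\varphi$ be the characteristic function of $n+\alpha_i+q\mathbb Z_p$, and put
$$u=\sum\varphi(l+\alpha_j)\,y_{j,l}\,x^l\varepsilon_j.$$
We estimate $|u|_\rho$ at $\rho=e^{-1/q}$ from both sides, with constants independent of $n$.

*Upper bound.* By Amice's theorem [Am], the functions $\lfloor k/q\rfloor!\binom Tk$ form an orthonormal basis of the functions analytic on each class modulo $q$. So $\varphi=\sum c_k\binom Tk$ with $|c_k|\le|\lfloor k/q\rfloor!|$, and each derivative of this series converges uniformly on $\mathbb Z_p$ to $0$. Evaluating on the Jordan blocks gives $u=\sum c_kD_kz$.

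Take $s=1/q$. Apply Corollary 2.3-4 to $\mathcal M^{\le0}_\rho$, which has defect $0$, with the norm $\|\cdot\|_s$. We get
$$\|u\|_s\le\sup_k|\lfloor k/q\rfloor!|\,\max(1,Ak/q)^{m-1}\,\|z\|_s.$$
The supremum is bounded independently of $q$. By Theorem 4.2-2, $\|z\|_s=O(q^\lambda)$. Hence $|u|_\rho=O(q^\lambda)$.

*Lower bound.* By (5), every term of $u$ has $l\ge n$ or $l<-bn$. Write $[\cdot]_r$ for the sup norm at radius $r$ in the basis $(\varepsilon_j)$. The terms with $l<-bn$ have norm at most $[z]_{\rho_0}\rho_1^n$ at $\rho_1$. We may assume $|y_{i,n}|>[z]_{\rho_0}$. Then $[u]_{\rho_1}$ is attained at a term with $l\ge n$, so
$$[u]_{\rho_1}\ge|y_{i,n}|\rho_1^n,\qquad[u]_{\rho_2}\ge(\rho_2/\rho_1)^n[u]_{\rho_1}.$$
At $\rho_1$ and $\rho_2$, the norms $[\cdot]$ and $|\cdot|$ are equivalent. Therefore $\log|u|_r$, a convex function of $\log r$, has mean slope at least $n-O(1)$ between these radii. It follows that $|u|_\rho\ge C^{-1}|y_{i,n}|\rho^n$.

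Since $q>n$, we have $\rho^n\ge1/e$. The two bounds give $|y_{i,n}|=O(q^\lambda)=O(n^{\tau\lambda})$. ∎

For rational exponents this gives Dwork's order $m-1$, whatever the irregular part of $\mathcal M$.

*Example 5.1-2.* Some condition stronger than non-Liouville is necessary. Let $\alpha\in\mathbb Z_p\setminus\mathbb Z$ be non-Liouville, and take $\partial e_0=0$ and $(\partial+\alpha)e_1=e_0/(1-x)$. This module is tame and has a bounded matrix. Its horizontal projector onto $\mathcal Re_0$ sends $e_1$ to $\big(\sum_{n\ge0}x^n/(n+\alpha)\big)e_0$. For $\alpha=-\sum p^{a_i}$, with $a_1=6$ and $a_{i+1}=\lceil p^{a_i/2}\rceil$, this series lies in $\mathcal R$ but is not tempered.

5.2. *The index on tempered series.*

**Corollary 5.2-1.** *Let $P\in K[x,\frac d{dx}]$ be a nonzero operator whose system is solvable at $1$ and satisfies the hypotheses of §5.1. Suppose also that $|\alpha_j+n|\ge c\,|n|_\infty^{-\tau}$ for all $j$ and all but finitely many $n\in\mathbb Z$. Then $P$ has the same kernel and cokernel on tempered power series as on $\mathcal A([0,1[)$.*

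*Proof.* The quotient of these two spaces is $\mathcal R/\mathcal R^{\rm temp}$. The leading coefficient of $P$ has a bounded inverse in $\mathcal R$. So it suffices to show that $\partial$ is bijective on $\mathcal M/\mathcal M^{\rm temp}$, where $\mathcal M$ is the companion system and $\mathcal M^{\rm temp}$ consists of the vectors with tempered coordinates. By Theorems 4.1-1 and 5.1-1,
$$\mathcal M^{\rm temp}=(\mathcal M_{>0}\cap\mathcal M^{\rm temp})\oplus\bigoplus_j\mathcal R^{\rm temp}\varepsilon_j.$$

By the slope decomposition, there is no nonzero horizontal map $\mathcal R\to\mathcal M_{>0}$, and every extension of $\mathcal R$ by $\mathcal M_{>0}$ splits. So $\partial$ is bijective on $\mathcal M_{>0}$. Its inverse preserves tempered vectors, by Theorem 3.2-2 and (2). On the tame part, each $\partial+\alpha_j$ is bijective on $\mathcal R/\mathcal R^{\rm temp}$ by the Diophantine hypothesis. ∎

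## 6. The quotient topology in slope zero

6.1. *A separation criterion.* Here $K$ is maximally complete. Give $\mathcal A([a,1[)[\frac d{dx}]$ the norms $|\sum f_kD_k|_\rho=\max|f_k|_\rho$, and give $\mathcal R[\frac d{dx}]$ the locally convex inductive limit topology. A basis of a differential module $\mathcal M$ defines a surjection $\mathcal R[\frac d{dx}]^m\to\mathcal M$. The topology $\mathcal T_{0,Q}$ of [C-M₃] is the resulting quotient topology. For modules of slope zero, the equivalence of 1) and 3) below is Conjecture 6.1-5 of that paper.

**Theorem 6.1-1.** *The following are equivalent:*

1) *$\mathcal T_{0,Q}$ is separated;*

2) *the matrices $G_k$ form a bounded family over some $\mathcal A([b,1[)$;*

3) *$\mathcal T_{0,Q}$ is the $\mathcal{LF}$ topology defined by a basis.*

*Proof.* The inclusion $\mathcal R^m\to\mathcal R[\frac d{dx}]^m$ is continuous, so the $\mathcal{LF}$ topology is always the finer one. Under 2), the surjection is continuous for the $\mathcal{LF}$ topology, which gives 3). Clearly 3) implies 1).

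For the remaining implication, consider a family of linear forms $\ell$ on $\mathcal R$ that is equicontinuous on each $\mathcal A([a,1[)$. Thus
$$|\ell(f)|\le C_a\max(|f|_a,|f|_{b_a})$$
for some $b_a\in[a,1[$. Testing on monomials shows that the series $g_\ell=\sum_n\ell(x^{-n})x^n$ form a bounded subset of $\mathcal A([b_{a_0},1[)$, for any fixed $a_0$. By density, $\ell(f)$ is the constant term of $fg_\ell$.

In particular, a $\mathcal T_{0,Q}$-continuous linear form $\ell$ on $\mathcal M$ is the constant term of $v\mapsto wv$, for some row vector $w$ over $\mathcal R$. By definition of $\mathcal T_{0,Q}$, the forms $f\mapsto\ell(fD_ke_i)$ are equicontinuous in the above sense. Hence the rows $wG_k$ are bounded over some $\mathcal A([b,1[)$.

Now assume 1). By Hahn–Banach, these rows $w$ have no common nonzero annihilated vector in $\mathcal M$. So $m$ of them form a matrix $W$ with $\det W\ne0$. The inequality $|G_k|_\rho\le|W^{-1}|_\rho\,|WG_k|_\rho$ then gives 2). ∎
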